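\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vv}{\mathrm v}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title[Singular strata and collapse]{Polynomial Minkowski bounds for singular strata under collapse with Ricci curvature bounded below}
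\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the constant in the sharp Minkowski estimate of Cheeger, Jiang and Naber for the quantitative singular strata grows at most polynomially when the volume collapses. This follows from a covering estimate which holds on every $\RCD(K,N)$ space, collapsed or not.
\end{abstract}

\maketitle

\section{Introduction}

The singular set of a noncollapsed limit of manifolds with Ricci curvature bounded below was stratified by Cheeger and Colding in \cite{CC}, according to the number of lines split off by the tangent cones. They showed that the $k$-th stratum has Hausdorff dimension at most $k$. Cheeger and Naber \cite{CN} then introduced a quantitative version of the strata, which is meaningful also on a smooth manifold, and estimated the volume of their tubular neighborhoods with an arbitrarily small loss in the exponent. The loss was removed by Cheeger, Jiang and Naber in \cite{CJN}. The constant in their estimate depends on a lower bound $\vv$ for the volume of a unit ball, and to our knowledge no rate for its growth as $\vv\downarrow0$ has been given. On Alexandrov spaces the dependence on $\vv$ can be dropped, as shown by Li and Naber \cite{LN}. Under a lower Ricci bound the situation is different: Pan and Wei \cite{PW} constructed two-dimensional collapsed limits whose singular sets have arbitrarily large Hausdorff dimension.

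In this note we show that the sharp exponent survives collapse at a polynomial price. The result is new for smooth manifolds, but we prove it for all $\RCD(K,N)$ spaces. For noncollapsed $\RCD$ spaces the estimate of \cite{CN} was obtained by Antonelli, Bru\`e and Semola \cite{ABS}, and sharp bounds for the stratum of codimension one by Bru\`e, Naber and Semola \cite{BNS}. As in \cite{CJN}, the heat kernel is our main analytic tool. The argument is however different: instead of parametrizing the strata on neck regions, we count their points through the entropy of a mixture of heat kernels. This is uniform under collapse. On the other hand it gives no parametrization, and we do not address the rectifiability results of \cite{CJN}.

\medskip

A ball $B_s(x)$ is \emph{$(k,\varepsilon)$-symmetric} if its pointed Gromov--Hausdorff distance from the ball of radius $s$ around a vertex of some metric cone $\R^k\times C(Z)$ is less than $\varepsilon s$. The quantitative strata are
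\[
S^k_{\varepsilon,r}:=\{x:\ B_s(x)\text{ is $(k+1,\varepsilon)$-symmetric for no } s\in[r,1)\},\qquad S^k_\varepsilon:=\bigcap_{r>0}S^k_{\varepsilon,r}\,.
\]

\begin{theorem}[{\cite[Theorem 1.7]{CJN}}]\label{t:CJN}
Let $(X,o)$ be a pointed limit of complete $n$-manifolds with $\Ric\ge-(n-1)$ and $\Vol(B_1(o_i))\ge\vv>0$. Then $\Vol\big(B_r(S^k_{\varepsilon,r}\cap B_1(o))\big)\le C(n,\vv,\varepsilon)\,r^{n-k}$ for $0<r\le1$.
\end{theorem}

Our main result makes no assumption on the volume, and it allows the dimension parameter $N$ to be larger than the dimension of the space.

\begin{theorem}\label{t:main}
For $N\in(1,\infty)$ and $\varepsilon\in(0,1)$ there are constants $A$ and $C$, depending only on $N$ and $\varepsilon$, with the following property. Let $(X,d,\mm)$ be an $\RCD(-(N-1),N)$ space, $o\in X$, $0\le k<N$ an integer, $\lambda\ge1$ and $0<r\le1$. Then the set
\[
\big\{x\in S^k_{\varepsilon,r}\cap B_1(o):\ \mm(B_r(x))\le\lambda\, r^N\mm(B_1(o))\big\}
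\]
can be covered by $C\lambda^Ar^{-k}$ balls of radius $r$. Moreover
\[
\mathcal H^k\Big(\big\{x\in S^k_\varepsilon\cap B_1(o):\ \lim_{r\downarrow0}r^{-N}\mm(B_r(x))\le\lambda\,\mm(B_1(o))\big\}\Big)\le C\lambda^A .
\]
\end{theorem}

On $n$-manifolds and their noncollapsed limits $\Vol(B_r(x))\le C(n)r^n$. Thus we can take $\lambda=C(n)/\vv$ and obtain at once:

\begin{theorem}\label{t:poly}
In Theorem \ref{t:CJN} one can take $C(n,\vv,\varepsilon)=C(n,\varepsilon)\,\vv^{-A(n,\varepsilon)}$.
\end{theorem}

The proof also gives a statement in which the strata do not appear.

\begin{theorem}\label{t:codim2}
Let $M^n$ be complete, with $n\geq 2$, $\Ric\ge-(n-1)$ and $\Vol(B_1(o))\ge\vv>0$. For $\gamma\in(0,1)$ and $0<r\le1$,
\[
\Vol\big(\{x\in B_1(o):\ \Vol(B_r(x))\le(1-\gamma)\omega_nr^n\}\big)\le C(n,\gamma)\,\vv^{-A(n,\gamma)}\,r^2 .
\]
\end{theorem}

\begin{remark}
A power of $\lambda$ is needed in Theorem \ref{t:main}. The weighted Grushin half-planes of \cite{PW,DHPW} are $\RCD(0,N)$ spaces, invariant under dilations and under translations along the boundary. The boundary is the singular set, and it is a snowflaked line of dimension $1+2\alpha$. Since it contains no geodesic, the space splits off no line. By self-similarity the boundary then lies in $S^0_\varepsilon$ for some $\varepsilon>0$. At its points $\mm(B_r(x))$ is a power of $r$, whereas $c\,r^{-1-2\alpha}$ balls of radius $r$ are needed to cover a unit piece of it. Our exponent $A$ is not explicit, because two lemmas are proved by compactness.
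\end{remark}

\section{Main statements and plan of the paper}

\subsection{Preliminaries}
We refer to \cite{Gi2,Gi3} and \cite[Section 2]{AHPT} for the calculus on $\RCD$ spaces. The following is in force throughout.

\begin{assumption}
$(X,d,\mm)$ is an $\RCD(-(N-1),N)$ space with full support and more than one point, $k\in[0,N)$ is an integer and $\varepsilon\in(0,1)$. Constants depend only on $N$ and $\varepsilon$, unless we say otherwise. Integrals in space are taken with respect to $\mm$.
\end{assumption}

We write $d_x=d(x,\cdot)$ and denote by $\cD$ the space of locally Lipschitz functions with locally bounded Laplacian. If $u\in\cD$, then $\nabla^2u\in L^2_{\rm loc}$ and $|\nabla|\nabla u||\le|\nabla^2u|$, see \cite{Gi3,DGP}. Hence, by the Poincar\'e inequality,
\begin{equation}\label{e:poinc}
\int_{B_s(x)}\Big||\nabla u|-\fint_{B_s(x)}|\nabla u|\Big|^2\le Cs^2\int_{B_{2s}(x)}|\nabla^2u|^2\qquad\forall s\le 3 .
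\end{equation}
We will use two facts about an $\RCD(0,N)$ space $Y$.
\begin{itemize}
\item[(C1)] If $\mm(B_s(x))=cs^N$ for all $s>0$, then $Y$ is a metric cone with vertex $x$ \cite{DG}.
\item[(C2)] If $Y$ is a metric cone, the splitting theorem \cite{Gi1} gives $Y=\R^j\times C(Z)$, where $C(Z)$ contains no line and the measure is invariant under translations of $\R^j$. Any two vertices lie on a line, so the set of vertices is $\R^j\times\{*\}$. If $Y$ carries $k+1$ harmonic functions with orthonormal gradients, then $j\ge k+1$ \cite[Lemma 1.21]{ABS}.
\end{itemize}

\subsection{Volume pinching and main steps}
Set
\[
\Theta(x,r):=\frac{\mm(B_r(x))}{\int_0^r\sinh^{N-1}\tau\,d\tau},\qquad W_s^r(x):=\log\frac{\Theta(x,s)}{\Theta(x,r)}\quad(s\le r).
\]
By the Bishop--Gromov inequality the pinching $W_s^r(x)$ is nonnegative and continuous, and there is $C_0=C_0(N)$ such that
\begin{equation}\label{e:C0}
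|\log\Theta(x,s)-\log\Theta(y,s)|\le C_0\qquad\text{if } s\le1\text{ and } d(x,y)\le10s .
\end{equation}

\begin{definition}
A ball $B_s(x)$ is \emph{conical} if $s<\varepsilon$, it is $(k+1,\varepsilon)$-symmetric and $W^s_{\varepsilon s}(x)\le\varepsilon$. We denote by $T_r$ the set of points $x$ such that no ball $B_s(x)$ with $s\ge r$ is conical.
\end{definition}

The sets $T_r$ increase with $r$ and contain $S^k_{\varepsilon,r}$. All our results follow from the next one.

\begin{theorem}\label{t:count}
There are $A$ and $C$ such that the following holds. Let $0<r\le R\le1$ and $\Lambda\geq 0$. If $E\subset T_r\cap B_R(o)$ is $r$-separated and $W_r^R\le\Lambda$ on $E$, then $\#E\le Ce^{A\Lambda}(R/r)^k$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:codim2}]
On the first set of Theorem \ref{t:main} we have $W_r^1\le\log\lambda+C$. On the second set this holds for every $r$. It suffices to apply Theorem \ref{t:count} to maximal $r$-separated subsets.

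For Theorem \ref{t:codim2} take $N=n$ and $k=n-2$. We claim that, if $\varepsilon=\varepsilon(n,\gamma)$ is small, every conical ball satisfies $\Theta(x,s)>(1-\gamma)n\omega_n$. By Bishop--Gromov the set in the statement is then contained in $T_r$, and we conclude as above.

To prove the claim, rescale to unit size a sequence of conical balls with $\varepsilon\to0$, and pass to a limit with renormalized measure. The limit ball is a ball in some $\R^{n-1}\times C(Z)$, and $\mm(B_s(x))=s^n$ for $s\le1$. The factor $C(Z)$ is not a point, since otherwise the splitting theorem, applied to a tangent cone, would give the growth $s^{n-1}$. Hence the limit has dimension at least $n$. By \cite[Theorems 3.1, 5.9 and 6.2]{CC} the sequence is then noncollapsed, its volumes converge to $\mathcal H^n$, and the cone is $\R^n$. This proves the claim.
\end{proof}

The lack of symmetry enters the proof only through the following property.

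\begin{definition}
A ball $B_s(x)$ is \emph{$\delta$-rigid} if any $k+1$ functions in $\cD$ have a nontrivial linear combination $u$ such that
\begin{equation}\label{e:rigid}
\delta\int_{B_s(x)}|\nabla u|^2\le s^2\int_{B_{2s}(x)}\big(|\nabla^2u|^2+|\Delta u|^2\big).
\end{equation}
\end{definition}

\begin{lemma}\label{l:rigid}
There is $\delta\in(0,\frac12)$ such that $B_s(x)$ is $\delta$-rigid whenever $s\le1$, $x\in T_{\delta s}$ and $W^s_{\delta s}(x)\le\delta$.
\end{lemma}

We fix this $\delta$ and simply speak of rigid balls. Theorem \ref{t:count} will be reduced to two packing estimates, in which the pinching is bounded but the radii are arbitrary.

\begin{definition}
A \emph{packing} of $B_R(o)$, where $R\le1$, is a finite set $\cX\subset B_R(o)$ together with radii $r_x\in(0,R]$ such that $d(x,x')\ge r_x$ for all distinct $x,x'\in\cX$.
\end{definition}

\begin{proposition}\label{p:pack}
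For every $\Lambda_0\geq 0$ there are $M\ge1$ and $\kappa\in(0,1)$ such that the following holds. If a packing of $B_R(o)$ satisfies $x\in T_{\kappa r_x}$ and $W^R_{\kappa r_x}(x)\le\Lambda_0$ for all $x\in\cX$, then $\sum r_x^k\le MR^k$.
\end{proposition}

The hypothesis at the scales between $\kappa r_x$ and $r_x$ is a real obstacle, because on a collapsed space the volume may fail to be pinched for many consecutive scales. The second estimate replaces it by a single rigid ball, however small, at a polynomial price.

\begin{proposition}\label{p:deep}
For every $\Lambda_1\geq 0$ there are $\theta_0\in(0,1)$ and $C$ such that the following holds for $0<\theta\le\theta_0$. Assume that a packing of $B_R(o)$ satisfies $x\in T_{\theta r_x}$ and $W^R_{r_x}(x)\le\Lambda_1$, and that $B_{\theta r_x}(x)$ is rigid, for all $x\in\cX$. Then $\sum r_x^k\le C\theta^{-N-1}R^k$.
\end{proposition}

\subsection{Plan of the paper}
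\begin{itemize}
\item Section \ref{s:heat} measures how far a heat kernel is from that of a cone, and bounds the sum of these defects over all scales by the pinching.
\item Section \ref{s:entropy} contains the main new ingredient, a differential inequality for the entropy of a mixture of heat kernels. Its error term involves the small eigenvalues of a covariance tensor.
\item Section \ref{s:best} bounds those eigenvalues by the defects.
\item Section \ref{s:spines} contains the two compactness arguments, one of which proves Lemma \ref{l:rigid}.
\item Section \ref{s:mink} derives Theorem \ref{t:count} from the packing estimates and then proves them.
\end{itemize}

\section{Heat kernel and relevant identities}\label{s:heat}

\subsection{Properties of the heat kernel}
For $x\in X$ and $0<t\le100$ let $p=p_{x,t}$ be the heat kernel with pole $x$, and set
\[
f:=-\log p,\qquad \eta:=\frac{d_x^2}{4t},\qquad g:=f-\eta,\qquad q:=\frac N{2t}-\Delta f .
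\]
We display the subscripts $x$ and $t$ only when needed. Note that $\partial_tf=\Delta f-|\nabla f|^2$. For every $\sigma>0$ the Gaussian estimates of \cite{JLZ}, see also \cite[Section 2]{AHPT}, give
\begin{equation}\label{e:gauss}
C_\sigma^{-1}e^{-(1+\sigma)\eta}\le\mm(B_{\sqrt t}(x))\,p\le C_\sigma e^{-(1-\sigma)\eta},\qquad t|\partial_tp|\le C_\sigma e^{\sigma\eta}p .
\end{equation}
Moreover
\begin{equation}\label{e:grad}
t|\nabla f|^2\le C(1+\eta),\qquad q\ge-C(1+\eta),\qquad t|q|\le C_\sigma e^{\sigma\eta}.
\end{equation}
The first bound is Hamilton's inequality $t|\nabla f|^2\le C\log(\sup p_{t/2}/p_t)$, proved in \cite{JZ}. The second follows from the first and from the Li--Yau inequality of \cite[Theorem 1.2]{Ji}, which for $t\leq 100$ gives $|\nabla f|^2\le e^{2(N-1)t/3}\Delta p/p+\frac N{2t}+C$. The third follows from the first and \eqref{e:gauss}.

For $u,u',\varphi\in\cD$ consider the integrated Bochner form
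\[
\Gamma(u,u';\varphi):=\frac12\int\big(\nabla u\cdot\nabla u'\,\Delta\varphi+2\varphi\,\Delta u\,\Delta u'+\Delta u\,\nabla u'\cdot\nabla\varphi+\Delta u'\,\nabla u\cdot\nabla\varphi\big),
\]
and let $\Gamma(u;\varphi):=\Gamma(u,u;\varphi)$. If $m$ is the essential dimension of $X$, Han \cite[Theorem 3.3]{Han} proved that
\[
\Gamma_2(u)\ge|\nabla^2u|^2+\frac{(\Delta u-\tr\nabla^2u)^2}{N-m}-(N-1)|\nabla u|^2,
\]
where for $m=N$ the middle term is absent and $\Delta u=\tr\nabla^2u$. Completing the square we get, for $\varphi\ge0$ and $\lambda\in\R$,
\begin{equation}\label{e:bochner}
\int|\nabla^2u-\lambda\Id|^2\varphi\le\Gamma(u;\varphi)+\int\big(N\lambda^2-2\lambda\Delta u+(N-1)|\nabla u|^2\big)\varphi .
\end{equation}
For compactly supported $\varphi$ this extends from test functions to $u\in\cD$ by cutting off and approximating in the graph norm of $\Delta$. We will take for $\varphi$ a heat kernel, and $|\nabla u|$ and $|\Delta u|$ will grow more slowly than $e^{\sigma\eta}$ for every $\sigma>0$. This case follows using cut-off functions with bounded gradient and Laplacian, see \cite{MN}. The same remark justifies the integrations by parts below. Differentiation in $t$ under the integral sign is justified by \eqref{e:gauss}, \eqref{e:grad} and the Gaussian bound on $\nabla\partial_tp$ which follows from them by the semigroup property.

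Let now $p=e^{-f}$ be a heat kernel, or a finite positive combination of heat kernels, and write $Lu:=\Delta u-\nabla f\cdot\nabla u$. Inserting $\nabla p=-p\nabla f$ and $\Delta p=-pLf$ in the definition of $\Gamma$ we find
\begin{equation}\label{e:polar}
\Gamma(f,u;p)=\frac12\int(2\Delta f-|\nabla f|^2)\,Lu\;p .
\end{equation}
In particular the Fisher information $I(p):=\int|\nabla f|^2p=\int p\,\Delta f$ satisfies the classical identities
\begin{equation}\label{e:fisher}
\frac d{dt}\int p\log p=-I(p),\qquad \frac d{dt}I(p)=\int(2\Delta f-|\nabla f|^2)\Delta p=-2\Gamma(f;p).
\end{equation}

\subsection{The defect}
Going back to $p=p_{x,t}$, we set
\[
a:=f+t\partial_tf,\qquad w:=a-\int ap-tq .
\]
Thus $w$ is the integrand of the entropy of Perelman and Ni \cite{Ni}, up to a function of $t$:
\begin{equation}\label{e:w}
w=t(2\Delta f-|\nabla f|^2)+f+c(t).
\end{equation}
By \eqref{e:gauss} and \eqref{e:grad}, both $|a-\int ap|$ and $|w|$ are bounded by $C_\sigma e^{\sigma\eta}$.

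\begin{definition}
The \emph{defect} at the point $x$ and time $t$ is the scale-invariant quantity
\[
\cE(x,t):=\int\Big(t|\nabla g|^2+t^2\Big|\nabla^2f-\frac{\Id}{2t}\Big|^2+t^2q^2+w^2+(1+\eta)|w|\Big)p .
\]
\end{definition}

It is essential for us that $|w|$ appears here with the first power.

\begin{proposition}\label{p:defect}
For $0<s\le R\le1$,
\[
\int_{s^2}^{100R^2}\cE(x,t)\,\frac{dt}t\le C\big(1+W_s^R(x)\big).
\]
\end{proposition}

\begin{proof}
Write $\Lambda=1+W_s^R(x)$. Unless specified, integrals in $t$ are over $[s^2,100R^2]$.

\medskip
{\bf Step 1. The distance function.}
By Laplacian comparison \cite{Gi2}, $\omega:=(2N+Nd_x^2)\mm-\Delta d_x^2$ is a nonnegative Radon measure. Let $\psi_\tau=e^{-d_x^2/\tau}$ and $Z(\tau)=\tau^{-N/2}\int\psi_\tau$. Then $\int\psi_\tau\,d\omega=\int(2N+Nd_x^2-4d_x^2/\tau)\psi_\tau$, and hence for $\tau\le1600$
\[
\frac{\int\psi_\tau\,d\omega}{\int\psi_\tau}\le-4\tau(\log Z)'(\tau)+C\tau .
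\]
By Bishop--Gromov, $|\log Z(\tau)-\log\Theta(x,\sqrt\tau)|\le C$. By \eqref{e:gauss}, $e^{\eta/2}p\le C\psi_{16t}/\int\psi_{16t}$. Therefore
\begin{equation}\label{e:omega}
\int\Big(\int e^{\eta/2}p\,d\omega\Big)\frac{dt}t\le C\Lambda .
\end{equation}

{\bf Step 2. The terms with $g$ and $q$.}
Since $\partial_t\eta=-|\nabla\eta|^2$, we have $\frac d{dt}\int e^{\eta/2}p=\frac12\int\nabla\eta\cdot\nabla g\,e^{\eta/2}p$. On the other hand $-\Delta g=(q+N\eta)\mm-\omega/4t$. Testing this identity with $e^{\eta/2}p$, whose gradient is $-(\nabla g+\frac12\nabla\eta)e^{\eta/2}p$, we obtain
\[
\int\big(q+N\eta+|\nabla g|^2\big)e^{\eta/2}p=\frac1{4t}\int e^{\eta/2}p\,d\omega-\frac d{dt}\int e^{\eta/2}p .
\]
We integrate in $t$ and use \eqref{e:omega}, the bound $\int e^{\eta/2}p\le C$ and the lower bound for $q$ in \eqref{e:grad}:
\begin{equation}\label{e:q}
\iint\big(|q|+|\nabla g|^2\big)e^{\eta/2}p\;dt\le C\Lambda .
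\end{equation}
As $t^2q^2\le Ct|q|e^{\eta/2}$, this bounds the first and the third term of $\cE$.

\medskip
{\bf Step 3. The Hessian.}
Let $\bar q=\int qp=\frac N{2t}-I(p)$. By \eqref{e:fisher} and \eqref{e:bochner} with $\lambda=\frac1{2t}$,
\[
t^2\int\Big|\nabla^2f-\frac{\Id}{2t}\Big|^2p\le-\frac{t^2}2I(p)'-tI(p)+\frac N4+Ct=\frac12(t^2\bar q)'+Ct .
\]
Since $t^{-1}(t^2\bar q)'=(t\bar q)'+\bar q$ and $|t\bar q|\le C$, the desired bound follows from \eqref{e:q}.

\medskip
{\bf Step 4. The terms with $w$.}
From $ap=-p\log p-t\partial_tp$ we compute $(\partial_t-\Delta)(ap)=p\Delta f$. Hence $\zeta:=(a-\int ap)p$ solves
\begin{equation}\label{e:zeta}
(\partial_t-\Delta)\zeta=(\bar q-q)p ,
\end{equation}
and both $\zeta$ and the right hand side have integral zero. Denote by $P_t$ the heat semigroup. We claim that, if $\int u=0$ and $0<\tau<t\le100$, then
\begin{equation}\label{e:decay}
\int|P_{t-\tau}u|\,e^{\eta_t/8}\le C\sqrt{\tau/t}\int|u|\,e^{\eta_\tau/2}.
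\end{equation}
Indeed let $|\psi|\le e^{\eta_t/8}$. Since $\eta_t(y)/8\le\eta_t(z)/4+d(y,z)^2/16t$, the bounds \eqref{e:gauss} give $|P_{t-\tau}\psi|\le Ce^{\eta_t/4}$. By duality this proves \eqref{e:decay} when $t\le2\tau$. When $t>2\tau$ we get in the same way $|\nabla P_{t-\tau}\psi|\le Ct^{-1/2}e^{\eta_t/4}$. Thus $|P_{t-\tau}\psi-P_{t-\tau}\psi(x)|\le C\sqrt{\tau/t}\,e^{\eta_\tau/2}$, and \eqref{e:decay} follows because $\int u=0$.

Duhamel's formula for \eqref{e:zeta}, started at time $s^2$, now yields
\[
\int|\zeta_t|\,e^{\eta_t/8}\le\frac{Cs}{\sqrt t}+C\int_{s^2}^t\sqrt{\tau/t}\,\Big(\int|q_\tau|\,e^{\eta_\tau/2}p_\tau\Big)d\tau .
\]
Integrating in $dt/t$ and using \eqref{e:q} we conclude that $\iint|w|e^{\eta/8}p\,\frac{dt}t\le C\Lambda$. Finally, $w^2+(1+\eta)|w|\le C|w|e^{\eta/8}$.
\end{proof}

\section{Main estimate on the entropy}\label{s:entropy}

Let $\cX\subset X$ be a finite set with weights $\mu_x>0$, and let $|\mu|=\sum\mu_x$. At a time $t\le1$ we set
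\[
\rho:=\sum_x\mu_xp_x,\qquad \pi_x:=\frac{\mu_xp_x}\rho,\qquad h_x:=\log\frac\rho{p_x}.
\]
For a family of functions $\Phi_x$ we write $\EE[\Phi]:=\sum_x\mu_x\int\Phi_xp_x=\int\rho\sum_x\pi_x\Phi_x$. Observe that $\sum\pi_x=1$ and $\nabla h_x=\nabla f_x-\sum_{x'}\pi_{x'}\nabla f_{x'}$.

\begin{definition}
The \emph{covariance} of the mixture, its total trace and the \emph{conditional entropy} are
\[
Q:=2t\sum_x\pi_x\nabla h_x\otimes\nabla h_x,\qquad D(t):=\int\rho\,\tr Q,\qquad J(t):=-\EE[\log\pi].
\]
If $\lambda_1\ge\lambda_2\ge\dots\ge0$ are the eigenvalues of $Q$, we set $\beta:=\sum_{i>k}\lambda_i$.
\end{definition}

By \eqref{e:fisher} and \eqref{e:grad},
\begin{equation}\label{e:J}
J'=\sum_x\mu_xI(p_x)-I(\rho)=\EE|\nabla h|^2=\frac D{2t},\qquad 0\le D\le2t\,\EE|\nabla f|^2\le C|\mu| .
\end{equation}

\begin{theorem}\label{t:entropy}
For $0<t\le1$,
\[
D\le k|\mu|+tD'+2\int\beta\rho+4t\,\EE\big[|w||\nabla f||\nabla h|\big]+C\sum_x\mu_x\big(t+\cE(x,t)\big).
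\]
\end{theorem}

\subsection{Intuition for the proof}
Choose $x$ at random with law $\mu$ and run a Brownian motion from $x$ for time $t$. Then $J(t)$ is the uncertainty on $x$ which remains after seeing the endpoint. It grows from $0$ to essentially the entropy of $\mu$, so a bound on $J'$ is a bound on the number of points. If $\mu$ is spread along a $k$-plane of $\R^n$, then $Q$ is close to the projection onto that plane and $J'\approx k/2t$. This is the rate which gives $r^{-k}$ points at scale $r$.

In $\R^n$, \eqref{e:J} is the relation between information and mean square error of \cite{GSV}, and one has the identity $\int\rho|Q|^2=D+tD'$, familiar from Eldan's stochastic localization \cite{El}. Since $2\lambda-\lambda^2\le1$, it gives
\[
D=tD'+\int\rho\,(2\tr Q-|Q|^2)\le tD'+k|\mu|+2\int\beta\rho ,
\]
and $tD'$ is harmless after integration in $dt/t$. On a curved space one would expect an error of the size of $\nabla^2f-\Id/2t$, namely $\cE^{1/2}$, which is not summable over the scales. The point of the computation below is that only $w$ appears. Entropy and Fisher information along the Euclidean heat flow have also been used recently to bound measures on thin sets, see \cite{DGPR}.

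\subsection{Proof of Theorem \ref{t:entropy}}
We have $-\log\rho=f_x-h_x$, and $\Gamma$ is linear in the weight. Hence
\[
\Gamma(-\log\rho;\rho)=\sum_x\mu_x\big(\Gamma(f_x;p_x)-2\Gamma(f_x,h_x;p_x)+\Gamma(h_x;p_x)\big).
\]
Write $Lh$ for the family $\Delta h_x-\nabla f_x\cdot\nabla h_x$. By \eqref{e:polar}, \eqref{e:fisher} and \eqref{e:J},
\[
\sum_x\mu_x\Gamma(h_x;p_x)=\frac12J''+\EE\big[(2\Delta f-|\nabla f|^2)Lh\big].
\]
Now $\int p_xLh_x=0$ for each $x$, and $-\EE[fLh]=\EE[\nabla f\cdot\nabla h]=J'$ because $\sum\pi_x\nabla h_x=0$. Using \eqref{e:w} and $D=2tJ'$ we arrive at
\begin{equation}\label{e:key}
4t^2\sum_x\mu_x\Gamma(h_x;p_x)=D+tD'+4t\,\EE[wLh].
\end{equation}
Applying $\nabla^2$ and $\Delta$ to the identity $\sum\mu_xe^{-h_x}=1$ we find
\begin{equation}\label{e:mean}
2t\sum_x\pi_x\nabla^2h_x=Q,\qquad 2t\sum_x\pi_x\Delta h_x=\tr Q .
\end{equation}
By Jensen's inequality $\int\rho|Q|^2\le4t^2\EE|\nabla^2h|^2$. Thus \eqref{e:key} and \eqref{e:bochner} with $\lambda=0$ give $\int\rho|Q|^2\le D+tD'+4t\EE[wLh]+Ct|\mu|$, which we rewrite as
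\begin{equation}\label{e:almost}
D\le tD'+\EE\big[2\tr Q-|Q|^2+4t\,wLh\big]+Ct|\mu| .
\end{equation}
Since $\Delta h_x-\Delta h_{x'}=q_{x'}-q_x$, the second identity in \eqref{e:mean} shows that
\[
tLh_x=\frac12\tr Q-tq_x+t\sum_{x'}\pi_{x'}q_{x'}-t\nabla f_x\cdot\nabla h_x .
\]
By the Cauchy--Schwarz and Jensen inequalities, the two terms with $q$ contribute to \eqref{e:almost} at most $C\EE[w^2+t^2q^2]$. Finally
\[
2\tr Q-|Q|^2+2|w|\tr Q=\sum_i\big(2(1+|w|)\lambda_i-\lambda_i^2\big)\le k(1+|w|)^2+\sum_{i>k}(2\lambda_i+w^2),
\]
which is at most $k+2\beta+C(|w|+w^2)$. This completes the proof. \qed

\section{\texorpdfstring{$L^2$}{L2}-approximation of the covariance}\label{s:best}

Here we bound $\beta$ linearly by the defects. This is an intrinsic form of the estimate of the small eigenvalues of a covariance matrix by the drop of a monotone quantity, see \cite{NV} and \cite[Section 5]{DMSV}. It plays the role of the sharp cone-splitting theorem of \cite{CJN}.

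\begin{proposition}\label{p:beta}
Let $\sqrt t\le R\le1$ and assume that $\cX\subset B_R(o)\cap T_{\sqrt t}$ and $W^R_{\sqrt t}\le\Lambda_0$ on $\cX$. Then, with $C=C(N,\varepsilon,\Lambda_0)$,
\[
\int\beta\rho\le C\sum_x\mu_x\Big(\frac t{R^2}+\sum_{j\ge0,\ 4^jt\le100R^2}2^{-j}\cE(x,4^jt)\Big).
\]
\end{proposition}

\begin{proof}
Partition $X$ into Borel cells $U\subset B_{\sqrt t}(z)$, where $z$ runs over a maximal $\sqrt t$-separated set. Given a cell and $x\in\cX$, let $\ell_x=2^j\sqrt t$, with $j\ge0$ the least integer such that $\ell_x\ge d(x,z)+\sqrt t$. Then
\begin{equation}\label{e:cell}
U\subset B_{\ell_x}(x)\qquad\text{and}\qquad \ell_x^2\le Ct(1+\eta_x)\quad\text{on }U .
\end{equation}
Let $x_*\in\cX$ be a point closest to $z$, and let $K=\delta^{-\lfloor\Lambda_0/\delta\rfloor-1}$.

If $\ell_{x_*}>R/K$, then $1\le CtR^{-2}(1+\eta_x)$ on $U$ for every $x$. Moreover $\beta\le\tr Q\le C\sum\pi_x(1+\eta_x)$. Hence all such cells together contribute at most $C|\mu|t/R^2$.

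Consider now a cell with $\ell_{x_*}\le R/K$, so that $\ell_x\le6R$ for all $x$. One of the radii $s=\delta^{-i}\ell_{x_*}$, $1\le i\le\lfloor\Lambda_0/\delta\rfloor+1$, satisfies $W^s_{\delta s}(x_*)\le\delta$. By Lemma \ref{l:rigid} the ball $B=B_s(x_*)$ is rigid. It contains $U$, and $2B\subset B_{4K\ell_x}(x)$ for every $x$. Set $b_x:=4\ell_x^2f_{x,\ell_x^2}$. The lower bound in \eqref{e:gauss} gives
\begin{equation}\label{e:b}
\int_{2B}\big(\ell_x^{-2}|\nabla b_x-\nabla d_x^2|^2+|\nabla^2b_x-2\Id|^2+|\Delta b_x-2N|^2\big)\le Ce_x,
\end{equation}
where $e_x:=\mm(B_{\ell_x}(x))\,\cE(x,\ell_x^2)$. Let $x_0$ minimize $e_x$.

The two sides of \eqref{e:rigid} are nonnegative quadratic forms on the span of the functions $b_x-b_{x_0}$, so they are diagonal in a common basis. Let $\cL$ be spanned by the basis vectors for which \eqref{e:rigid} fails. Then \eqref{e:rigid} fails on $\cL\setminus\{0\}$, and by rigidity $\dim\cL\le k$. Let $u_x$ be the component of $b_x-b_{x_0}$ in $\cL$. The remainder satisfies \eqref{e:rigid}, and removing $u_x$ does not increase the right hand side. Since $s\le K\ell_x$ and $e_{x_0}\le e_x$, we infer from \eqref{e:b} that $\int_B|\nabla(b_x-b_{x_0}-u_x)|^2\le C\ell_x^2e_x$, and then that
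\begin{equation}\label{e:fit}
\int_U|\nabla(d_x^2-b_{x_0}-u_x)|^2\le C\ell_x^2e_x .
\end{equation}

At almost every point, $\beta/2t$ is the least mean square distance of the vectors $\nabla f_x$, weighted by $\pi_x$, from an affine space of dimension at most $k$. The vectors $(\nabla b_{x_0}+\nabla u_x)/4t$ lie in such a space. Therefore on $U$
\[
\beta\rho\le\sum_x\mu_xp_x\Big(4t|\nabla g_x|^2+\frac1{4t}|\nabla(d_x^2-b_{x_0}-u_x)|^2\Big).
\]
The first term, integrated over all cells, gives at most $4\sum\mu_x\cE(x,t)$. As for the second, if $\ell_x=2^j\sqrt t$ then $p_x\le Ce^{-c4^j}/\mm(B_{\sqrt t}(x))$ on $U$, by \eqref{e:cell}. Hence, by \eqref{e:fit}, the contribution of $x$ on $U$ is at most
\[
C\mu_x\,e^{-c4^j}2^{(N+2)j}\,\cE(x,4^jt).
\]
For given $x$ and $j$ there are at most $C2^{Nj}$ such cells, and the proposition follows.
\end{proof}

\section{Rigid balls and approximate spines}\label{s:spines}

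Besides Lemma \ref{l:rigid} we need a second statement proved by compactness. It says that, near a point which is not a vertex but is the center of a rigid ball, the points of very small defect lie close to a set of dimension $k-1$. The threshold for the defect is a fixed power of the radius of the rigid ball.

\begin{lemma}\label{l:thin}
There is $C_1=C_1(N)\geq 1$ such that for all $\kappa,\sigma\in(0,1)$ there is $\theta_0>0$ with the following property. Let $0<\theta,S\le\theta_0$. Assume that $B_{\theta\kappa S}(y)$ is rigid and that $W_{\kappa^2S}^{\kappa S}(y)\ge1$. Then
\[
P:=\big\{x\in B_S(y):\ \cE(x,t)\le\theta^{N+1}\text{ for some }t\in[S^2,2S^2]\big\}
\]
can be covered by at most $C_1\sigma^{1-k}$ balls of radius $\sigma S$.
\end{lemma}

Both proofs use only the compactness of the class of pointed $\RCD$ spaces with normalized measure. This is why no volume bound enters the constants.

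\subsection{Proof of Lemma \ref{l:rigid}}
Assume that the lemma fails along a sequence $\delta\to0$. For each term there is a $(k+1)$-dimensional subspace of $\cD$ on whose nonzero elements \eqref{e:rigid} fails. Choose a basis which is orthonormal for $\fint_{B_s(x)}\nabla u\cdot\nabla u'$. By \eqref{e:poinc} every unit vector $u$ of the subspace satisfies
\[
\fint_{B_s(x)}\big(||\nabla u|-1|^2+s^2|\Delta u|^2\big)\le C\delta .
\]
Let $\sigma=\delta^{1/(2N)}$. For each fixed $L\ge1$, the same average over $B_{L\sigma s}(x)$ is at most $C\delta\sigma^{-N}\to0$.

Divide distances and functions by $\sigma s$, normalize the measures and pass to a limit. This is an $\RCD(0,N)$ space. Since $\sigma\to0$, $\delta/\sigma\to0$ and $W^s_{\delta s}(x)\to0$, it satisfies the hypothesis of (C1) at the base point. After subtracting constants, the elements of the basis are locally bounded in $W^{1,2}$, and their Laplacians tend to $0$ in $L^2_{\rm loc}$. By \cite[Theorems 4.2 and 4.4]{AH} they subconverge strongly in $W^{1,2}_{\rm loc}$ to harmonic functions, whose gradients are orthonormal by polarization. By (C2) the limit is a cone $\R^{k+1}\times C(Z)$ with vertex at the base point. Hence $B_{\sigma s}(x)$ is eventually conical, which contradicts $x\in T_{\delta s}$. \qed

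\subsection{Proof of Lemma \ref{l:thin}}
Take a sequence of counterexamples with $\theta,S\to0$. Rescale so that $S=1$ and $\mm(B_1(y))=1$. Along a subsequence the spaces converge to a pointed $\RCD(0,N)$ space $(Y,y)$, and the sets $P$ converge to a nonempty compact set $P_\infty$. For $x\in P$ let $b_x=4tf_{x,t}$, with $t$ as in the definition of $P$. For every $L$,
\begin{equation}\label{e:small}
\int_{B_L(y)}\big(|\nabla b_x-\nabla d_x^2|^2+|\nabla^2b_x-2\Id|^2+|\Delta b_x-2N|^2\big)\le C_L\theta^{N+1}.
\end{equation}
Testing $\Delta b_x$ with $\psi(d_x^2)$, where $\psi\in C^1_c([0,\infty))$, we find in the limit $\int(4d_x^2\psi'(d_x^2)+2N\psi(d_x^2))=0$. Thus $\mm(B_s(x))=c_xs^N$ for every $x\in P_\infty$. By (C1) and (C2), $Y=\R^j\times C(Z)$ and $P_\infty\subset\R^j\times\{*\}$. The volume growth at $y$ is not of this form, because of the hypothesis on $W$. Since translations preserve the measure, $y$ has distance $H>0$ from $\R^j\times\{*\}$. Let $y'$ be its projection on $\R^j$.

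We claim that any $x_0,\dots,x_k\in P_\infty$ are affinely dependent. Approximate them by points of $P$, with functions $b_i$ and distance functions $d_i$, and let $B'=B_{\theta\kappa}(y)$. Since $\mm(B')\ge c(\theta\kappa)^N$, the right hand side of \eqref{e:small} is $o(\mm(B'))$. By rigidity there is a unit vector $\alpha\in\R^{k+1}$, which we may assume to converge, with $\fint_{B'}|\sum\alpha_i\nabla b_i|^2\le C\theta^2$. Hence
\begin{equation}\label{e:dep}
\fint_{B'}\Big|\sum_i\alpha_i\nabla d_i^2\Big|^2\to0 .
\end{equation}
By \eqref{e:small} and by \eqref{e:poinc} applied to $b_i-b_l$, there are numbers $c_{il}\geq 0$ with
\[
\int_{B_3(y)}\big||\nabla(d_i^2-d_l^2)|-2c_{il}\big|^2\le C\theta^{N+1}=o(\mm(B')).
\]
On $B_\tau(x_i)$ the function $|\nabla(d_i^2-d_l^2)|$ differs from $2d(x_i,x_l)$ by at most $4\tau$. As $\tau\in(0,1)$ is arbitrary, $c_{il}\to d(x_i,x_l)$. We now insert
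\[
\nabla d_i^2\cdot\nabla d_l^2=2d_i^2+2d_l^2-\tfrac12|\nabla(d_i^2-d_l^2)|^2
\]
in \eqref{e:dep} and obtain in the limit
\[
0=\sum_{i,l}\alpha_i\alpha_l\big(d(y,x_i)^2+d(y,x_l)^2-d(x_i,x_l)^2\big)=2\Big|\sum_i\alpha_i(x_i-y')\Big|^2+2H^2\Big(\sum_i\alpha_i\Big)^2 .
\]
So $\sum\alpha_i=0$ and $\sum\alpha_ix_i=0$, as claimed.

For $k=0$ this is already absurd. For $k\ge1$ the set $P_\infty$ lies in a unit ball of an affine space of dimension at most $k-1$. It is then covered by $C_1\sigma^{1-k}$ balls of radius $\sigma/2$, which contradicts the choice of the sequence. \qed

\section{Minkowski-type estimate}\label{s:mink}

We first show how the two packing estimates imply Theorem \ref{t:count}. The argument is an induction on the drop of the monotone quantity, as in \cite{NV} and \cite[Section 7]{DMSV}. Here a long run of unpinched scales makes the packing constant worse, but it also produces a proportionally larger drop.

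\subsection{Proof of Theorem \ref{t:count}}
Let $\cN(\Lambda)$ be the supremum of $(r/R)^k\#E$ over all $r,R,o,E$ as in the statement, and let $\cN(\Lambda)=0$ for $\Lambda<0$. Fix one such choice and set $\Lambda_1=1+2C_0$. Let $\theta_0$ be given by Proposition \ref{p:deep}, and fix an integer $L_0$ with $\delta^{L_0}\le\theta_0$.

\medskip
{\bf Step 1. Stopping radii.}
For $z\in E$ let $s_z$ be the largest $s\in[r,R]$ with $W_s^R(z)\ge\Lambda_1$, or $s_z=r$ if there is none. The function
\[
s(x):=\max_{z\in E}\big(s_z-\tfrac1{10}d(x,z)\big)
\]
is $\frac1{10}$-Lipschitz, and $s_x\le s(x)\le R$ on $E$. Successively, let $x_i$ maximize $s$ among the points of $E$ not yet assigned, set $s_i=s(x_i)$, and assign to $E_i$ all remaining points of $E$ in $B_{s_i}(x_i)$. Then $(x_i,s_i)$ is a packing, and on $E_i$
\begin{equation}\label{e:stop}
W^R_{s_i}\le\Lambda_1,\qquad\text{and}\qquad W_{s_i}^R\ge1\ \text{ if } s_i>r .
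\end{equation}
The first inequality holds because $s_i\ge s_x$ for $x\in E_i$. For the second, let $z$ attain the maximum defining $s(x_i)$. Then $s_z\ge s_i>r$, and $d(x,z)\le s_i+10(s_z-s_i)\le10s_z$ for $x\in E_i$. By \eqref{e:C0}, $W_{s_i}^R(x)\ge W^R_{s_z}(x)\ge\Lambda_1-2C_0$.

For any choice of $y_i\in E_i$, the family $(y_i,s_i)$ is the union of at most $C$ packings. Indeed, if $s_j\le s_i$ and $d(y_i,y_j)<s_i$, then $d(x_i,x_j)\le3s_i$ and $s_j\ge\frac7{10}s_i$. By doubling, each index is in conflict with at most $C$ others.

\medskip
{\bf Step 2. Depth of the next pinched scale.}
Let $L_i$ be the least integer $L\ge L_0$ for which one of the following holds:
\begin{itemize}
\item[(a)] $\delta^{L+1}s_i<r$;
\item[(b)] $\delta^{L+1}s_i\ge r$ and $W_{\delta^{L+1}s_i}^{\delta^Ls_i}(y_i)\le\delta$ for some $y_i\in E_i$.
\end{itemize}
We claim that
\begin{equation}\label{e:class}
\sum_{i:\,L_i=L}s_i^k\le C\delta^{-(N+1)L}R^k .
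\end{equation}
In case (b) the ball $B_{\delta^Ls_i}(y_i)$ is rigid by Lemma \ref{l:rigid}, and we apply Proposition \ref{p:deep} with $\theta=\delta^L$.

In case (a) we have $s_i<\tau:=r\delta^{-L-1}$. Let $M,\kappa$ be given by Proposition \ref{p:pack} with $\Lambda_0=\Lambda_1$. If $\tau/\kappa>R$, there are at most $C\delta^{-NL}$ such indices, since the $x_i$ are $r$-separated. Otherwise, by Proposition \ref{p:pack}, a maximal $\tau/\kappa$-separated subset of these $x_i$ has at most $M(R/\tau)^k$ elements. Each ball of radius $\tau/\kappa$ contains at most $C\delta^{-NL}$ of the $x_i$. In both situations \eqref{e:class} follows.

\medskip
{\bf Step 3. Induction.}
If $s_i=r$, then $L_i=L_0$ and $\#E_i=1$. Otherwise set $R_i=\max\{r,\delta^{L_i}s_i\}$. By \eqref{e:stop} and the minimality of $L_i$, on $E_i$ we have $W^R_{R_i}\ge1+\delta(L_i-L_0)$. Covering $E_i$ by $C\delta^{-NL_i}$ balls of radius $R_i$ we get
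\[
\#E_i\le C\delta^{-NL_i}(s_i/r)^k\,\cN\big(\Lambda-1-\delta(L_i-L_0)\big).
\]
Together with \eqref{e:class} this gives, for some constant $C_*$,
\[
\cN(\Lambda)\le C_*+C_*\sum_{l\ge0}\delta^{-(2N+1)l}\,\cN(\Lambda-1-\delta l).
\]
Choose $A$ so large that $C_*\sum_l\delta^{-(2N+1)l}e^{-A(1+\delta l)}\le\frac12$. Then $\cN(\Lambda)\le2C_*e^{A\Lambda}$, by induction on $\lfloor\Lambda\rfloor$. \qed

\subsection{Proof of Proposition \ref{p:pack}}
Let $M\ge3$ and $\kappa=1/\log M$, and assume that the statement fails for this pair. We will show that $M$ is bounded in terms of $N$, $\varepsilon$ and $\Lambda_0$. In this proof the constants $C$ may depend on $\Lambda_0$, but not on $M$.

\medskip
{\bf Step 1. A minimal counterexample.}
Among all counterexamples in $X$, for all $o$ and $R$, choose one with the fewest points. Enlarging the radii preserves the hypotheses, so we may assume that $r_x=\min\{R,d(x,\cX\setminus\{x\})\}$. The measure $\nu=\sum r_x^k\delta_x$ has mass greater than $MR^k$. For $x\in\cX$ we claim that
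\begin{equation}\label{e:ahlfors}
\nu(B_s(x))\le2Ms^k\quad\text{if } s\ge r_x,\qquad\qquad \nu(B_s(x))\ge s^k\quad\text{if } r_x<s\le R .
\end{equation}
If $s\le R$, the points of $\cX\setminus\{x\}$ in $B_s(x)$ have radii less than $s$. They form an admissible packing of $B_s(x)$ with fewer points, which gives the upper bound. If $s>R$ we use $\cX\setminus\{x\}$ as a packing of $B_R(o)$. For the lower bound, delete from $\cX$ the points of $B_s(x)$ other than $x$, and give $x$ the radius $s$. This is an admissible packing with fewer points, so its mass is less than $\nu(X)$.

Set $\mu_x=r_x^k/\nu(X)$. We call $x$ \emph{active} at time $t\in(0,R^2]$ if $t\ge\kappa^2r_x^2$. At each time we form the quantities of Section \ref{s:entropy} with the active points only, and we set $J=D=0$ if there are none. The active points satisfy the hypotheses of Proposition \ref{p:beta}.

\medskip
{\bf Step 2. Gradient bound.}
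We claim that for every active $x$
\begin{equation}\label{e:gradh}
t|\nabla h_x|^2\le C(\log M+\eta_x).
\end{equation}
All sums in this step are over active points. By \eqref{e:gauss} and the symmetry of the kernel, at any point $y$
\begin{equation}\label{e:sym}
C^{-1}e^{-2\eta_{x'}}\le\mm(B_{\sqrt t}(y))\,p_{x'}\le Ce^{-\eta_{x'}/2}.
\end{equation}
The points of $\cX\cap B_{\sqrt t}(x)$ are active, and their $\nu$-mass is at least $t^{k/2}$: this is clear if $r_x\ge\sqrt t$, and otherwise it follows from \eqref{e:ahlfors}. Hence $\sum r_{x'}^ke^{-2\eta_{x'}}\ge c\,t^{k/2}e^{-4\eta_x}$. On the other hand $\eta_{x'}\ge d(x,x')^2/8t-\eta_x$ and $r_x^k\le\kappa^{-k}t^{k/2}\le CMt^{k/2}$. So \eqref{e:ahlfors} also gives $\sum r_{x'}^ke^{-\eta_{x'}/4}\le CMt^{k/2}e^{\eta_x/4}$. By Jensen's inequality
\[
\frac14\sum\pi_{x'}\eta_{x'}\le\log\sum\pi_{x'}e^{\eta_{x'}/4}\le\log(CM)+5\eta_x ,
\]
and \eqref{e:gradh} follows from \eqref{e:grad}.

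In particular $t|w||\nabla f||\nabla h|\le C\sqrt{\log M}\,(1+\eta)|w|$. Between two activation times, Theorem \ref{t:entropy}, Proposition \ref{p:beta} and \eqref{e:J} therefore yield
\begin{equation}\label{e:ode}
J'\le\frac12D'+\sum_{x\text{ active}}\frac{\mu_x}t\Big(\frac k2+\frac{Ct}{R^2}+C\sqrt{\log M}\sum_{j\geq 0,\ 4^jt\le100R^2}2^{-j}\cE(x,4^jt)\Big).
\end{equation}

{\bf Step 3. The jumps.}
At time $t=\kappa^2r_x^2$ we add $\alpha=\mu_xp_x$ to the current mixture $\rho$. Points with the same radius are added one at a time. Since $\rho\tr Q=2t\min_\xi\sum\mu_{x'}p_{x'}|\nabla f_{x'}-\xi|^2$ pointwise, the jump of $D$ is nonnegative. The jump of $J$ is
\[
\int\Big(\alpha\log\Big(1+\frac\rho\alpha\Big)+\rho\log\Big(1+\frac\alpha\rho\Big)\Big)\le2\int\sqrt{\alpha\rho}\le2\Big(\int\alpha e^{\eta_x/2}\Big)^{1/2}\Big(\int\rho e^{-\eta_x/2}\Big)^{1/2}.
\]
The first integral on the right is at most $C\mu_x$. For the second we use $e^{-\eta_x/2}\le e^{\eta_{x'}/2}e^{-d(x,x')^2/16t}$, the separation $d(x,x')\ge r_x$ and \eqref{e:ahlfors}:
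\[
\int\rho e^{-\eta_x/2}\le C\sum_{x'\ne x}\mu_{x'}e^{-d(x,x')^2/16t}\le CM\mu_x\sum_{j\ge0}2^{jk}e^{-4^j(\log M)^2/16}\le C\mu_x .
\]
So the jumps of $J$ add up to at most $C$.

\medskip
{\bf Step 4. Conclusion.}
We integrate \eqref{e:ode} over $(0,R^2]$. As the jumps of $D$ are nonnegative, $\int D'\,dt\le D(R^2)\le C$. Using Proposition \ref{p:defect} with $s=\kappa r_x$ we obtain
\[
J(R^2)\le k\sum_x\mu_x\log\frac R{\kappa r_x}+C\sqrt{\log M}.
\]
At time $R^2$ all points are active, and \eqref{e:sym} gives $h_x\le C+2\eta_x$. Since $-\log\pi_x=-\log\mu_x-h_x$ and $\nu(X)>MR^k$,
\[
J(R^2)\ge-\sum_x\mu_x\log\mu_x-C\ge\log M+k\sum_x\mu_x\log\frac R{r_x}-C .
\]
Hence $\log M\le k\log\log M+C\sqrt{\log M}$, which is false for large $M$. \qed

\subsection{Proof of Proposition \ref{p:deep}}
Let $M,\kappa$ be given by Proposition \ref{p:pack} with $\Lambda_0=\Lambda_1+1$. Set $\sigma=(16MC_1)^{-1}$, and let $\theta_0\le\kappa$ be as in Lemma \ref{l:thin}. The constants below may depend on $\Lambda_1$, but not on $\theta$.

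The points with $W^{r_y}_{\kappa r_y}(y)\le1$ contribute at most $MR^k$, by Proposition \ref{p:pack}, and we discard them. For the remaining ones let
\[
K:=\sup\Big\{s^{-k}\sum_{x\in\cX\cap B_s(z),\ r_x\le s}r_x^k\ :\ z\in X,\ 0<s\le R\Big\}<\infty .
\]
It suffices to prove that $K\le C\theta^{-N-1}$. We pass to a ball which almost attains the supremum, and to the corresponding subfamily, and call them again $B_R(o)$ and $\cX$. Then $\nu=\sum r_x^k\delta_x$ satisfies $\frac12KR^k\le\nu(X)\le KR^k$.

Put $S_y=r_y/\kappa$. We call $y\in\cX$ \emph{large} if $S_y>\theta_0R$. A point which is not large is \emph{light} if $\nu(B_{S_y}(y))\le KS_y^k/4M$, and \emph{heavy} otherwise.

By doubling, the large points have mass at most $CR^k$. Among the light points select successively, in order of decreasing radius, those which do not lie in the ball $B_{S_y}(y)$ of a point $y$ already selected. With the radii $S_y$ they form a packing to which Proposition \ref{p:pack} applies. Hence the light points have mass at most $KR^k/4$.

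Let $y$ be heavy, let $S=S_y$, and let $P$ be the set of Lemma \ref{l:thin}. All $x\in\cX\cap B_S(y)$ have $r_x\le S$. Those with $r_x>\sigma S$ are $\sigma S$-separated, so their mass is at most $C_2S^k$. The other points of $P$ have mass at most
\[
C_1\sigma^{1-k}K(\sigma S)^k=\frac{KS^k}{16M}.
\]
We may assume that $K\ge16MC_2$, and then $\nu(B_S(y)\setminus P)\ge KS^k/8M$. By the definition of $P$,
\[
S_y^k\le\frac C{K\theta^{N+1}}\int_{B_{S_y}(y)}\int_{S_y^2}^{2S_y^2}\cE(x,t)\,\frac{dt}t\,d\nu(x).
\]
By doubling, each pair $(x,t)$ occurs here for at most $C$ points $y$, and only if $t\ge r_x^2$. Summing over the heavy points and using Proposition \ref{p:defect},
\[
\sum_{y\text{ heavy}}r_y^k\le\frac C{K\theta^{N+1}}\int\int_{r_x^2}^{2R^2}\cE(x,t)\,\frac{dt}t\,d\nu(x)\le\frac{C\,\nu(X)}{K\theta^{N+1}}\le\frac{CR^k}{\theta^{N+1}} .
\]
Altogether $K/2\le C+K/4+C\theta^{-N-1}$, which completes the proof. \qed

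\end{document}
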